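\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\EV}{\mathbf E}
\newcommand{\PR}{\mathbf P}
\newcommand{\ol}{\overline}
\newcommand{\PDIP}{\texttt{\upshape PDIP}}
\newcommand{\BESQ}{\texttt{\upshape BESQ}}
\newcommand{\Gam}{\texttt{\upshape Gamma}}
\newcommand{\po}{\mathsf p}

\begin{document}

\title[Skew products for interval partition diffusions]{Diffusions on a space of interval partitions:\\ skew products, transition functions and reversibility}
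\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forman, Pal, Rizzolo and Winkel obtained interval partition diffusions with Poisson--Dirichlet stationary laws by normalizing and time-changing self-similar processes. They conjectured that the normalized process is independent of the total mass. We prove this conjecture for the whole three-parameter family of Shi and Winkel, and we compute the transition functions of both the self-similar and the normalized processes. Outside one degenerate case, the normalized process has a bounded transition density. We find the exact rate at which it converges to equilibrium, uniformly over initial states, and the full $L^2$ spectrum. Finally, for each $\alpha$ exactly one non-degenerate member of the family is reversible. In particular, the $(\alpha,\alpha)$-evolution is reversible and the $(\alpha,0)$-evolution is not.
\end{abstract}

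\maketitle

\section{Introduction}

The Poisson--Dirichlet laws on decreasing sequences are stationary for the diffusions of Ethier and Kurtz \cite{EK} and Petrov \cite{Petrov}. Forman, Pal, Rizzolo and Winkel \cite{FPRW} constructed diffusions in which the same masses also carry a left-to-right order. They begin with two self-similar processes, called type-1 and type-0 evolutions, whose total masses are squared Bessel processes. They then divide by the total mass and change time, an operation called de-Poissonization. Their main theorem states that the resulting processes are diffusions with the Poisson--Dirichlet interval partitions $\PDIP(\alpha,0)$ and $\PDIP(\alpha,\alpha)$ as stationary laws. Their Conjecture~1 asserts that the de-Poissonized process is independent of the total mass process.

Existence and stationarity have since been extended to two parameters \cite{FRSW} and to three \cite{SW1,SW2}. In this paper we prove the conjecture for all three parameters, and we determine the transition functions, the approach to equilibrium and the cases of reversibility.

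\begin{definition}
An \emph{interval partition} $\beta$ of \emph{total mass} $\|\beta\|$ is a family of disjoint open subintervals of $[0,\|\beta\|]$, its \emph{blocks}, whose lengths $|U|$ sum to $\|\beta\|$. Let $\cI_H$ be the space of interval partitions, with the Hausdorff distance between the complements of the blocks. Let $\cI_{H,1}$ be the subspace of mass one. Its completion $\cK$ is the compact space of all families of disjoint open subintervals of $[0,1]$. An element of $\cK$ may leave uncovered a set of positive measure, called \emph{dust}. We write $c\beta$ for scaling and $\beta\star\gamma$ for concatenation.
\end{definition}

\subsection{Main results}

Throughout, we fix
\[
\alpha\in(0,1),\qquad \theta_1,\theta_2\ge0,\qquad\theta:=\theta_1+\theta_2-\alpha\ge-\alpha .
\]
Let $\cC_n$ be the set of compositions $\sigma=(\sigma_1,\dots,\sigma_k)$ of $n=|\sigma|$. We view $\sigma$ both as an interval partition and as a row of $k$ tables with $\sigma_j$ customers at the $j$th. For $k\ge1$ the row has $k+1$ gaps, with weights
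\begin{equation}\label{eq:gaps}
a_0=\theta_1,\qquad a_1=\dots=a_{k-1}=\alpha,\qquad a_k=\theta_2 .
\end{equation}
A new customer joins table $j$ with weight $\sigma_j-\alpha$, or opens a table in gap $i$ with weight $a_i$. Let $w(\sigma,\tau)$ be the total weight of the moves leading from $\sigma$ to $\tau$. These weights sum to $n+\theta$, so $U_n:=w/(n+\theta)$ is a stochastic matrix from $\cC_n$ to $\cC_{n+1}$, for $n\ge1$. The Markov chain $(C_m)$ with these matrices is the \emph{ordered Chinese restaurant}.

Let $Q_\sigma$ be the limit law of $C_m/m$ when the chain starts from $\sigma$. It is given explicitly in \eqref{eq:Q}. The law $\pi:=Q_{(1)}$ is the three-parameter Poisson--Dirichlet interval partition of \cite{SW2}. For $\theta_2=\alpha$ it is $\PDIP(\alpha,\theta_1)$.

Now let customers arrive at the rates $w$, and let each leave at rate one. The scaling limit $(\beta^y,y\ge0)$ of this chain is the \emph{self-similar evolution} of \cite{SW2}, recalled in Theorem~\ref{thm:SW}. The type-1 and type-0 evolutions of \cite{FPRW} are the cases $(\theta_1,\theta_2)=(0,\alpha)$ and $(\alpha,\alpha)$. The total mass $Z_y:=\|\beta^y\|$ is a squared Bessel process $\BESQ(2\theta)$. For $\beta^0\ne\emptyset$, put
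\[
\zeta:=\inf\{y\colon Z_y=0\},\qquad A_y:=\int_0^y\frac{dz}{Z_z},\qquad \rho(u):=\inf\{y\colon A_y>u\}.
\]
The \emph{de-Poissonized process} is $\ol\beta^u:=\beta^{\rho(u)}/Z_{\rho(u)}$, $u\ge0$.

\begin{theorem}[Skew product]\label{thm:skew}
For every initial state $\beta^0\in\cI_H\setminus\{\emptyset\}$, the processes $(Z_y,y\ge0)$ and $(\ol\beta^u,u\ge0)$ are independent.
\end{theorem}

The paper \cite{FPRW} works on a subspace of $\cI_H$ with a finer metric that also records diversity. The two metrics give the same Borel sets there \cite{metrics}, so Theorem~\ref{thm:skew} contains Conjecture~1 of \cite{FPRW}.

The transition functions involve two more objects. The first is sampling. Drop $n$ independent uniform points on $\beta\in\cK$. Group together points in the same block, and let each point in the dust form its own group. Let $K_n(\beta,\sigma)$ be the probability that the group sizes, from left to right, form $\sigma\in\cC_n$. Sampling $n$ points and then running the restaurant gives the kernel
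\[
T_n(\beta,\cdot\,):=\sum_{\sigma\in\cC_n}K_n(\beta,\sigma)\,Q_\sigma,\qquad\text{with }T_1(\beta,\cdot\,)=\pi .
\]
The second is the pure death process $(D_u,u>0)$ that comes down from infinity, is absorbed at $1$, and jumps from $n$ to $n-1$ at rate
\[
\lambda_n:=2n(n-1+\theta),\qquad n\ge2 .
\]
We write $d_n(u):=\PR(D_u=n)$ and $\po_n(x):=e^{-x}x^n/n!$. We denote by $q_y(b,dc)$ the transition kernel of $\BESQ(2\theta)$, absorbed at $0$ if $\theta\le0$.

\begin{theorem}[Transition functions]\label{thm:kernel}\leavevmode
\begin{enumerate}
\item[(i)] The de-Poissonized process has transition function
\begin{equation}\label{eq:P}
P_u(\beta,\cdot\,)=\sum_{n\ge1}d_n(u)\,T_n(\beta,\cdot\,),\qquad u>0 .
\end{equation}
This formula defines a Feller process on $\cK$ with continuous paths, and $\beta\mapsto P_u(\beta,\cdot\,)$ is continuous in total variation.
\item[(ii)] Let $b=\|\beta^0\|>0$, $y>0$ and $r=1/(2y)$. Then $\beta^y$ is distributed like $c\gamma$, where $(c,\gamma)$ has law
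\begin{equation}\label{eq:kappa}
q_y(b,dc)\,\pi(d\gamma)+\sum_{n\ge2}\po_n(br)\,\Gam(n+\theta,r)(dc)\,\big(T_n(\beta^0/b,d\gamma)-\pi(d\gamma)\big).
\end{equation}
For $\theta\ge0$ this equals $\sum_{n\ge0}\po_n(br)\,\Gam(n+\theta,r)\otimes T_n(\beta^0/b,\cdot\,)$, with the conventions $T_0:=\pi$ and $\Gam(0,r):=\delta_0$.
\end{enumerate}
\end{theorem}

When $\theta_1=\theta_2=0$, the law $\pi$ is the point mass at the one-block partition. The remaining results exclude only this case. Put
\[
c_\theta:=\frac{(2+\theta)(3+\theta)}2,\qquad\varphi(\beta):=\sum_{U\in\beta}|U|^2-\frac{1-\alpha}{1+\theta}.
\]

\begin{theorem}[Convergence to equilibrium]\label{thm:ergodic}
Suppose $\theta_1+\theta_2>0$. Then $\pi$ is the only stationary law on $\cK$, and the following hold.
\begin{enumerate}
\item[(i)] For all $u>0$ and $\beta\in\cK$, the law $P_u(\beta,\cdot\,)$ has a density $p_u(\beta,\cdot\,)$ with respect to $\pi$, and $p_u$ is bounded on $\cK^2$. There are $c,C>0$ such that $e^{c/u}\le\sup p_u\le e^{C/u}$ for all small $u$.
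\item[(ii)] There is a bounded $\psi$, non-zero in $L^2(\pi)$, such that uniformly in $\beta,\gamma\in\cK$ and $u\ge1$,
\[
p_u(\beta,\gamma)=1+c_\theta\,e^{-4(1+\theta)u}\varphi(\beta)\psi(\gamma)+O\big(e^{-6(2+\theta)u}\big).
\]
\item[(iii)] For all $u>0$, the separation distance is
\[
\sup_{\beta\in\cK}\ \sup_{O\colon\pi(O)>0}\Big(1-\frac{P_u(\beta,O)}{\pi(O)}\Big)=\PR(D_u\ge2)\le c_\theta\,e^{-4(1+\theta)u}.
\]
\item[(iv)] The operator $P_u$ is Hilbert--Schmidt on $L^2(\pi)$. Its non-zero spectrum consists of the simple eigenvalue $1$ and the eigenvalues $e^{-\lambda_nu}$, $n\ge2$, with algebraic and geometric multiplicity $2^{n-2}$.
\end{enumerate}
\end{theorem}

By (ii), the exponent $4(1+\theta)$ is the exact rate of convergence in total variation from every $\beta$ with $\varphi(\beta)\ne0$.

\begin{theorem}[Reversibility]\label{thm:rev}
Suppose $\theta_1+\theta_2>0$. The de-Poissonized process is reversible with respect to $\pi$ if and only if $\theta_1=\theta_2=\alpha$. In that case we may take
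\begin{equation}\label{eq:symm}
p_u(\beta,\gamma)=\sum_{n\ge1}d_n(u)\sum_{\sigma\in\cC_n}\frac{K_n(\beta,\sigma)K_n(\gamma,\sigma)}{\mu_n(\sigma)},
\end{equation}
where $\mu_n$ is the law of $C_n$ for the restaurant started from $(1)$.
\end{theorem}

Thus, of the two stationary diffusions in \cite{FPRW}, the $(\alpha,\alpha)$-evolution is reversible and the $(\alpha,0)$-evolution is not. All path properties in this paper refer to the Hausdorff metric. We do not study continuity of diversities.

\subsection{Relation to earlier work}

In finite dimensions, the analogue of Theorem~\ref{thm:skew} relates squared Bessel processes to Wright--Fisher diffusions \cite{WY,Pal}. The measure-valued version of de-Poissonization is due to Shiga \cite{Shiga}. Our proof uses the classical mechanism behind such results, the orthogonality of radial and angular martingales.

For $\theta_2=\alpha$, Rivera-Lopez and Rizzolo \cite{RR} found the generator \eqref{eq:AK} below. Forman, Rizzolo, Shi and Winkel \cite{FRSW} identified it as the generator of the de-Poissonized process and proved the Feller property. The self-similar kernel was known in that case \cite{FPRW,FRSW}. Shi and Winkel \cite{SW1} point out the difficulty of extending it to general $\theta_2$, which Theorem~\ref{thm:kernel}(ii) does.

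The forms of \eqref{eq:P} and \eqref{eq:kappa} are modelled on the formulas of Ethier and Griffiths \cite{EG1,EG2} for Fleming--Viot processes and branching diffusions. For Petrov's unordered diffusion, which is reversible, the transition density, its mixture form and an ergodic inequality are in \cite{FSWX,Zhou,GRSZ}.

F\'eray and Rivera-Lopez \cite{FR} develop a general theory of up-down chains that includes the chains of \cite{RR}. It gives the polynomial eigenfunctions of the limit, weak ergodicity and, under additional conditions, a formula for the separation distance. So we claim no novelty for the list of polynomial eigenvalues, or for Theorem~\ref{thm:ergodic}(iii) when $\theta_2=\alpha$. It is noted in \cite{SW2} that the discrete two-parameter up and down steps are in detailed balance only when $\theta=\alpha$. This does not settle Theorem~\ref{thm:rev}, since a limit of irreversible chains can be reversible.

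\subsection{Structure}

Section~\ref{sec:prelim} states the results we use and introduces a differential operator on interval partitions. Sections~\ref{sec:skew} and \ref{sec:kernel} prove Theorems~\ref{thm:skew} and \ref{thm:kernel}. Section~\ref{sec:equil} proves Theorems~\ref{thm:ergodic} and \ref{thm:rev}.

\section{Preliminaries}\label{sec:prelim}

We write $(x)_n:=x(x+1)\cdots(x+n-1)$ and $\sigma!:=\prod_j\sigma_j!$, and we let $e_j$ be the $j$th unit vector. We regard $K_n$ as a row vector of functions indexed by $\cC_n$.

\subsection{Sampling and quasi-symmetric functions}

Each $K_n(\,\cdot\,,\sigma)$ is continuous on $\cK$ \cite[Proposition 10]{Gnedin}. Suppose that $m$ points with empirical distribution function $F_m$ produce the composition $\tau$ from $\beta$. Then the partition points of $\tau/m$ are a.s.\ the values $F_m(x)$ at the points $x$ outside the blocks of $\beta$. So the distance from $\tau/m$ to $\beta$ is at most $\sup_x|F_m(x)-x|$. By the Glivenko--Cantelli theorem, for every continuous $f$ on $\cK$,
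\begin{equation}\label{eq:bernstein}
\sum_{\tau\in\cC_m}K_m(\,\cdot\,,\tau)f(\tau/m)\longrightarrow f\qquad\text{uniformly.}
\end{equation}

For $\sigma=(\sigma_1,\dots,\sigma_k)\in\cC_n$ and $\beta\in\cI_H$, define
\[
m_\sigma(\beta):=\sum_{V_1<\dots<V_k}\ \prod_{j=1}^k|V_j|^{\sigma_j},\qquad M_\sigma:=\frac{m_\sigma}{\sigma!},\qquad Z:=m_{(1)}=\|\cdot\|,
\]
where the sum is over increasing sequences of blocks of $\beta$. For $\beta\neq\emptyset$,
\begin{equation}\label{eq:MK}
n!\,M_\sigma(\beta)=\|\beta\|^nK_n(\beta/\|\beta\|,\sigma).
\end{equation}
Hence $M_\sigma$ is continuous on $\cI_H$.

Let $\Lambda_n$ be the span of the $M_\sigma$, $\sigma\in\cC_n$. These functions are linearly independent, since on partitions with $n$ blocks they involve different monomials. Multiplying out the sums shows that $\Lambda_n\Lambda_m\subset\Lambda_{n+m}$. Let $\cP_n$ be the span of the $K_n(\,\cdot\,,\sigma)$. By \eqref{eq:MK}, it has dimension $2^{n-1}$, and $\cP_n\subset\cP_{n+1}$ because $Z\Lambda_n\subset\Lambda_{n+1}$. So $\cP:=\bigcup_n\cP_n$ is an algebra, and it is dense in $C(\cK)$ by \eqref{eq:bernstein}.

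\subsection{The ordered restaurant and the self-similar evolutions}

When $(\theta_1,\theta_2)=(\vartheta,\alpha)$, the rescaled restaurant $C_m/m$ started from $(1)$ converges in law to $\PDIP(\alpha,\vartheta)$ \cite[Proposition 6]{PW}. We use the left-right orientation of \cite{FPRW,FRSW}.

Now start the general restaurant from $\sigma=(\sigma_1,\dots,\sigma_k)$. The numbers of later customers in the original tables and gaps form a P\'olya urn. Given the urn, the gaps fill as independent restaurants, with end weights $(\theta_1,\alpha)$ in the first gap, $(\alpha,\theta_2)$ in the last, and $(\alpha,\alpha)$ in the others. Therefore $C_m/m$ converges in law, and its limit law $Q_\sigma$ is that of
\begin{equation}\label{eq:Q}
G_0\gamma_0\star\{(0,B_1)\}\star G_1\gamma_1\star\dots\star\{(0,B_k)\}\star G_k\gamma_k .
\end{equation}
Here $(G_0,B_1,G_1,\dots,B_k,G_k)$ is Dirichlet with parameters $(a_0,\sigma_1-\alpha,a_1,\dots,\sigma_k-\alpha,a_k)$, where a zero parameter gives a zero coordinate. Independently of this vector and of each other, $\gamma_i\sim\PDIP(\alpha,a_i)$ for $i<k$, and $\gamma_k$ is the left-right reversal of a $\PDIP(\alpha,\theta_2)$. In particular $Q_\sigma(\cI_{H,1})=1$.

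Let $\cG$ be the generator of the following chain on compositions. From a non-empty state, customers arrive at the rates $w$ and each customer leaves at rate one, with empty tables being removed. From $\emptyset$, the chain jumps to $(1)$ at rate $\max(\theta,0)$.

\begin{theorem}[Shi and Winkel {\cite[Section 2.3]{SW2}}]\label{thm:SW}
There is a path-continuous Hunt process $(\beta^y,y\ge0)$ on $\cI_H$ with the following properties.
\begin{enumerate}
\item[(a)] If $C^{(N)}$ are chains with generator $\cG$ and $C^{(N)}(0)/N\to\beta^0$ in $\cI_H$, then the processes $(C^{(N)}(2Ny)/N,\,y\ge0)$ converge in law to $(\beta^y,y\ge0)$ in the Skorokhod topology.
\item[(b)] From every initial state, $Z_y=\|\beta^y\|$ is a $\BESQ(2\theta)$, absorbed at $0$ if $\theta\le0$.
\item[(c)] If $\theta>0$ and $\beta^0=\emptyset$, then $\beta^y$ is distributed like $Z_y\gamma$, with $\gamma\sim\pi$ independent of $Z_y$.
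\end{enumerate}
\end{theorem}

Shi and Winkel identify this process with that of \cite{FPRW,FRSW} when $\theta_2=\alpha$. Remark~\ref{rem:identify} gives a second proof of that identification.

We also use standard facts about $\BESQ(2\theta)$ started from $b>0$; see \cite{GY}. The time $\zeta$ is a.s.\ finite if $\theta<1$ and a.s.\ infinite otherwise. In both cases $A_y\uparrow\infty$ as $y\uparrow\zeta$. Thus $\rho$ is a homeomorphism from $[0,\infty)$ onto $[0,\zeta)$.

\subsection{A second-order operator}

On a partition with finitely many block masses $x=(x_1,\dots,x_l)$, $l\ge1$, each $F\in\Lambda_n$ is a polynomial in $x$. Its value does not change when a zero coordinate is inserted. Define the derivative in gap $i$ by
\[
\partial_i^+F(x):=\frac{d}{d\varepsilon}F(x_1,\dots,x_i,\varepsilon,x_{i+1},\dots,x_l)\Big|_{\varepsilon=0}.
\]
With the weights \eqref{eq:gaps} for a row of $l$ blocks, put
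\begin{equation}\label{eq:L}
\cL F:=\sum_{i=1}^l\big(x_i\partial_i^2-\alpha\,\partial_i\big)F+\sum_{i=0}^la_i\,\partial_i^+F,
\qquad
\Gamma(F,G):=\sum_{i=1}^lx_i\,\partial_iF\,\partial_iG .
\end{equation}
Since $\cL$ is a differential operator, and by Euler's identity,
\begin{equation}\label{eq:product}
\cL(FG)=F\cL G+G\cL F+2\Gamma(F,G),\qquad\cL Z=\theta,\qquad\Gamma(F,Z)=nF\quad(F\in\Lambda_n).
\end{equation}
The discrete analogue of $M_\sigma$, for a composition $\tau$, is
\[
M^*_\sigma(\tau):=\sum_{i_1<\dots<i_k}\ \prod_{j=1}^k\binom{\tau_{i_j}}{\sigma_j}.
\]

\begin{lemma}\label{lem:lower}
For $n\ge2$ and $\sigma\in\cC_n$,
\[
\cL M_\sigma=\sum_{\eta\in\cC_{n-1}}w(\eta,\sigma)M_\eta\qquad\text{and}\qquad\cG M^*_\sigma=\sum_{\eta\in\cC_{n-1}}w(\eta,\sigma)M^*_\eta .
\]
\end{lemma}

\begin{proof}
Each term of $M_\sigma(x)$ assigns the parts of $\sigma$ to distinct blocks of $x$, in order. We have
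\[
(x\partial^2-\alpha\partial)\frac{x^s}{s!}=(s-1-\alpha)\frac{x^{s-1}}{(s-1)!},\qquad s\ge1 .
\]
So a part $\sigma_j\ge2$ contributes $(\sigma_j-1-\alpha)M_{\sigma-e_j}$. The coefficient is the weight of joining table $j$ of $\sigma-e_j$.

Now let $\sigma_j=1$, so that $k\ge2$. Fix the blocks assigned to the other parts, and let $p\ge0$ be the number of blocks then available to part $j$. Each of them contributes $-\alpha$ through the first sum in $\cL$. The $p+1$ gaps available to part $j$ contribute their weights through the second sum. These weights total $p\alpha+\theta_1$ if $j=1$, $p\alpha+\theta_2$ if $j=k$, and $p\alpha+\alpha$ otherwise. The net coefficient is therefore $\theta_1$, $\theta_2$ or $\alpha$, whatever the value of $p$. This is the weight of opening table $j$ in the composition obtained by deleting it from $\sigma$. The first identity follows.

For the second, arrivals and departures at a table of size $m\ge1$ act on $\binom ms$ by
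\[
(m-\alpha)\binom m{s-1}-m\binom{m-1}{s-1}=(s-1-\alpha)\binom m{s-1}.
\]
Opening a table adds the terms in which a part equal to $1$ is assigned to it. So the same count applies at every $\tau\ne\emptyset$. At $\tau=\emptyset$ both sides vanish, because $n\ge2$.
\end{proof}

Partitions with finitely many blocks are dense in $\cI_H$. So $\cL F$ and $\Gamma(F,G)$ extend continuously to $\cI_H$, and \eqref{eq:product} holds there.

Every $f\in\cP_n$, viewed as a function of $\beta/\|\beta\|$, has the form $F/Z^n$ with $F\in\Lambda_n$. Applying the differential expression \eqref{eq:L} to this quotient and using \eqref{eq:product}, we define
\begin{equation}\label{eq:A}
\cA f:=2Z\,\cL\Big(\frac F{Z^n}\Big)=\frac{2\cL F}{Z^{n-1}}-2n(n-1+\theta)\frac F{Z^n}.
\end{equation}
The first expression shows that $\cA f$ does not depend on the choice of $n$. The second shows that $\cA f\in\cP_n$. We have $\cA1=0$, and Lemma~\ref{lem:lower} with \eqref{eq:MK} gives
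\begin{equation}\label{eq:AK}
\cA K_n=\lambda_n\,(K_{n-1}U_{n-1}-K_n),\qquad n\ge2 .
\end{equation}
Thus $\cA$ acts on $\cP_n/\cP_{n-1}$ as multiplication by $-\lambda_n$. Put $\lambda_1:=0$. Since $\theta>-1$, the $\lambda_n$ are strictly increasing. Hence
\begin{equation}\label{eq:eigen}
\cP_n=\cV_1\oplus\dots\oplus\cV_n,\qquad\cA=-\lambda_j\text{ on }\cV_j,
\end{equation}
where $\cV_1$ consists of the constants and $\dim\cV_j=2^{j-2}$ for $j\ge2$. In particular, $e^{u\cA}$ is well defined on $\cP$.

\section{Independence of mass and shape}\label{sec:skew}

Fix $\beta^0\ne\emptyset$, and let $(\cF_y)$ be the usual augmentation of the filtration of $(\beta^y)$.

\begin{lemma}\label{lem:mart}
For $n\ge1$ and $F\in\Lambda_n$, the process
\[
X^F_y:=F(\beta^{y\wedge\zeta})-F(\beta^0)-2\int_0^{y\wedge\zeta}\cL F(\beta^z)\,dz
\]
is a continuous martingale. On $[0,\zeta)$ we have $d\langle X^F,X^G\rangle_y=4\Gamma(F,G)(\beta^y)\,dy$.
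\end{lemma}

\begin{proof}
For $n=1$, this follows from Theorem~\ref{thm:SW}(b) and the Markov property. Let $n\ge2$ and $\sigma\in\cC_n$, and take chains $C^{(N)}$ with deterministic initial states as in Theorem~\ref{thm:SW}(a). The size of each chain is dominated by a linear birth process with immigration, which has all moments. So, by Lemma~\ref{lem:lower},
\begin{equation}\label{eq:dynkin}
\frac{M^*_\sigma(C^{(N)}(2Ny))}{N^n}-2\int_0^y\sum_\eta w(\eta,\sigma)\frac{M^*_\eta(C^{(N)}(2Nz))}{N^{n-1}}\,dz
\end{equation}
is a martingale.

Summing Lemma~\ref{lem:lower} over $\sigma$ gives $\cG\binom{|\tau|}n=(n-1+\theta)\binom{|\tau|}{n-1}$ for $n\ge2$. Also $\cG|\tau|\le\max(\theta,0)$. By induction on $n$, every moment of $|C^{(N)}(2Ny)|/N$ is bounded, uniformly in $N$ and locally uniformly in $y$. Next, $n!M_\sigma(\tau)$ counts the ordered $n$-tuples of customers that induce $\sigma$, and $n!M^*_\sigma(\tau)$ counts those without repetitions. Hence
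\[
\big|N^{-n}M^*_\sigma(\tau)-M_\sigma(\tau/N)\big|\le N^{-1}(|\tau|/N)^{n-1}.
\]
The functions $M_\sigma$ are continuous and the limit process has continuous paths. So \eqref{eq:dynkin} converges in law, jointly with the rescaled chain, to $M_\sigma(\beta^y)-2\int_0^y\cL M_\sigma(\beta^z)\,dz$. The moment bounds give uniform integrability, so the limit is a martingale. Stopping at $\zeta$ proves the first claim.

For the bracket, compare It\^o's product formula with the first claim applied to $FG$. This gives $d\langle X^F,X^G\rangle=2\big(\cL(FG)-F\cL G-G\cL F\big)\,dy$, and \eqref{eq:product} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
\emph{Step 1: the mass.} Since $d\langle X^Z\rangle_y=4Z_y\,dy$, the process
\[
W_u:=\int_0^{\rho(u)}\frac{dX^Z_y}{2Z_y},\qquad u\ge0,
\]
is an $(\cF_{\rho(u)})$-Brownian motion. By It\^o's formula and the definition of $\rho$,
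\[
Z_{\rho(u)}=Z_0\exp\big(2W_u+2(\theta-1)u\big),\qquad\rho(u)=\int_0^uZ_{\rho(v)}\,dv .
\]
So $\zeta$ and $(Z_y,y<\zeta)$ are measurable functions of $W$.

\emph{Step 2: the shape.} Let $f=F/Z^n\in\cP_n$. By Lemma~\ref{lem:mart} and \eqref{eq:product}, $d\langle X^F,X^Z\rangle=4nF\,dy$. It\^o's formula and \eqref{eq:A} give, on $[0,\zeta)$,
\[
d\,f(\beta^y/Z_y)=\frac{\cA f(\beta^y/Z_y)}{Z_y}\,dy+\frac{dX^F_y}{Z_y^n}-\frac{nF(\beta^y)}{Z_y^{n+1}}\,dX^Z_y .
\]
The bracket of the martingale part with $X^Z$ has density $4nF/Z^n-4nF/Z^n=0$. Now change time by $\rho$. For $f\in\cV_j$, we find that $e^{\lambda_ju}f(\ol\beta^u)$ is a continuous local martingale with zero bracket against $W$. It is bounded on bounded time intervals.

\emph{Step 3: independence up to $\zeta$.} Let $h$ be a deterministic step function with compact support, and put
\[
\cE_u:=\exp\Big(\int_0^uh\,dW-\frac12\int_0^uh(v)^2\,dv\Big),\qquad\PR^h:=\cE_\infty\cdot\PR .
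\]
By Step 2, $\cE_ue^{\lambda_ju}f(\ol\beta^u)$ is a local martingale for $f\in\cV_j$. It is a true martingale because $f$ is bounded and $\sup_u\cE_u$ is integrable. By \eqref{eq:eigen},
\begin{equation}\label{eq:tilt}
\EV^h\big[f(\ol\beta^{s+u})\,\big|\,\cF_{\rho(s)}\big]=(e^{u\cA}f)(\ol\beta^s)\qquad\text{for all }f\in\cP .
\end{equation}
The algebra $\cP$ is preserved by $e^{u\cA}$ and is dense in $C(\cK)$. So iterating \eqref{eq:tilt} determines the finite-dimensional laws of $\ol\beta$ under $\PR^h$, and they do not depend on $h$. Thus $\EV[\cE_\infty\Phi(\ol\beta)]=\EV[\cE_\infty]\,\EV[\Phi(\ol\beta)]$ for every bounded measurable $\Phi$. The variables $\cE_\infty$ span a dense subspace of $L^2(\sigma(W))$ \cite[Lemma V.3.1]{RY}. Hence $W$ and $\ol\beta$ are independent.

\emph{Step 4: after $\zeta$.} If $\theta\ge1$, then $\zeta=\infty$ and Step 1 finishes the proof. Otherwise $\zeta<\infty$ and $\beta^\zeta=\emptyset$. By the strong Markov property, $(Z_{\zeta+y},y\ge0)$ is independent of $\cF_\zeta$, and hence of $(W,\ol\beta)$. The whole process $Z$ is a function of $W$ and $(Z_{\zeta+y},y\ge0)$, so it is independent of $\ol\beta$.
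\end{proof}

\section{Transition functions}\label{sec:kernel}

Let $d_{m,n}(u)$ be the transition probabilities of the death process, with $d_{m,n}=0$ for $n>m$. They satisfy the backward equations
\begin{equation}\label{eq:backward}
d_{m,n}'=\lambda_m\,(d_{m-1,n}-d_{m,n}),\qquad m\ge2 .
\end{equation}
The time at which $D$ leaves $n\ge2$ is $S_n=\sum_{j\ge n}\xi_j/\lambda_j$, for independent standard exponentials $\xi_j$. The process started from $m$ can be realized as $D_{S_{m+1}+u}$, $u\ge0$. Since $S_{m+1}\downarrow0$, we have $d_{m,\cdot}(u)\to d_\cdot(u)$ in total variation for each $u>0$.

\subsection{The de-Poissonized process}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(i)]
Let $\ol\beta^0=\beta\in\cI_{H,1}$. By \eqref{eq:tilt} with $h=0$, we have $\EV f(\ol\beta^u)=e^{u\cA}f(\beta)$ for $f\in\cP$, and $\ol\beta$ is a Markov process. We claim that
\begin{equation}\label{eq:dual}
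e^{u\cA}K_m=\sum_{n=1}^md_{m,n}(u)\,K_nU_n\cdots U_{m-1}.
\end{equation}
Both sides equal $K_m$ at $u=0$, and both equal $1$ when $m=1$. By \eqref{eq:AK} and \eqref{eq:backward}, both solve $V_m'=\lambda_m(V_{m-1}U_{m-1}-V_m)$ for $m\ge2$. The claim follows by induction on $m$.

Take $f\in C(\cK)$, apply \eqref{eq:dual} to the vector $(f(\tau/m))_{\tau\in\cC_m}$, and let $m\to\infty$. By \eqref{eq:bernstein}, the left side tends to $\EV f(\ol\beta^u)$ at $\beta$. By the definition of $Q_\sigma$, the right side tends to $\sum_nd_n(u)T_nf(\beta)$. This proves \eqref{eq:P} on $\cI_{H,1}$.

Now define $P_u$ by \eqref{eq:P} on all of $\cK$. Each $\beta\mapsto T_n(\beta,\cdot\,)$ is continuous in total variation, so the same holds for $P_u$. For $f\in\cP$, the continuous functions $P_uf$ and $e^{u\cA}f$ agree on the dense set $\cI_{H,1}$, hence everywhere. The semigroup property and strong continuity extend from $\cP$ to $C(\cK)$, so $(P_u)$ is Feller.

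The associated c\`adl\`ag process lies a.s.\ in $\cI_{H,1}$ at each fixed time $\varepsilon>0$, by \eqref{eq:Q}. After time $\varepsilon$ it is therefore a de-Poissonized self-similar evolution, which has continuous paths. Letting $\varepsilon\downarrow0$ along a sequence shows that its paths are continuous on $[0,\infty)$.
\end{proof}

\subsection{The self-similar evolutions}

\begin{lemma}\label{lem:clock}
Let $Z_0=b>0$, $y>0$ and $r=1/(2y)$. For $n\ge2$ and bounded measurable $g$,
\[
\EV\big[g(Z_y)\,d_n(A_y);\,y<\zeta\big]=\po_n(br)\int g\,d\,\Gam(n+\theta,r).
\]
\end{lemma}

\begin{proof}
It suffices to treat bounded continuous $g$. Fix $s_0\in(0,r)$ and put $s(z):=s_0/(1-2s_0z)$ for $z\in[0,y]$, so that $s'=2s^2$. For $j\ge n$ define
\[
Y_j(z):=\po_j\big(s(z)Z_z\big)\,d_{j,n}(A_z)\,\mathbf 1\{z<\zeta\},
\]
and put $Y_{n-1}:=0$. Each $Y_j$ is bounded, and it is continuous because $\po_j(0)=0$.

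Before $\zeta$, It\^o's formula shows that $\po_j(sZ)$ has drift $\po_j(sZ)\big(\lambda_j/Z-2s(j+\theta)\big)$. By \eqref{eq:backward}, $d_{j,n}(A_z)$ has derivative $\lambda_j(d_{j-1,n}-d_{j,n})(A_z)/Z_z$. Moreover $\lambda_j\po_j(sZ)/Z=2s(j-1+\theta)\po_{j-1}(sZ)$. Together these show that $Y_j$ has drift
\[
2s(z)\big((j-1+\theta)Y_{j-1}(z)-(j+\theta)Y_j(z)\big).
\]
This drift is bounded and vanishes after $\zeta$. So the means $\EV Y_j$ solve the forward equations of the pure birth process with rates $j+\theta$, run for time $\int_0^z2s=\log(s(z)/s_0)$. Their initial values are $\po_n(s_0b)\mathbf 1\{j=n\}$. Hence, with $p:=s_0/s(y)$,
\[
\EV Y_j(y)=\po_n(s_0b)\,\PR(J=j),\qquad\text{where }\PR(J=n+i)=\frac{(n+\theta)_i}{i!}\,p^{n+\theta}(1-p)^i .
\]
Multiply by $g(j/s(y))$, sum over $j$, and let $s_0\uparrow r$, so that $s(y)\to\infty$. The left side tends to $\EV[g(Z_y)d_n(A_y);\,y<\zeta]$, by the law of large numbers for the Poisson law and bounded convergence. On the right, $pJ$ converges in law to $\Gam(n+\theta,1)$. So $J/s(y)=pJ/s_0$ converges in law to $\Gam(n+\theta,r)$.
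\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(ii)]
On $\{y<\zeta\}$ we have $\beta^y=Z_y\ol\beta^{A_y}$. By Theorem~\ref{thm:skew} and part (i), for bounded measurable $g$,
\[
\EV[g(\beta^y);\,y<\zeta]=\EV\Big[\int g(Z_y\gamma)\,P_{A_y}(\beta^0/b,d\gamma);\ y<\zeta\Big].
\]
On the complementary event,
\[
\EV[g(\beta^y);\,y\ge\zeta]=\EV\Big[\int g(Z_y\gamma)\,\pi(d\gamma);\ y\ge\zeta\Big].
\]
This is trivial for $\theta\le0$. For $\theta>0$ it follows from the strong Markov property at $\zeta$ and Theorem~\ref{thm:SW}(c). Add the two identities, write $P_u=\pi+\sum_{n\ge2}d_n(u)(T_n-\pi)$, and apply Lemma~\ref{lem:clock} to obtain \eqref{eq:kappa}. The last assertion follows from the classical formula $q_y(b,\cdot\,)=\sum_{n\ge0}\po_n(br)\,\Gam(n+\theta,r)$, valid for $\theta\ge0$.
\end{proof}

\begin{remark}\label{rem:identify}
Let $\theta_2=\alpha$, so that $\theta=\theta_1$. Multiplying the Dirichlet vector in \eqref{eq:Q} by an independent $\Gam(n+\theta,r)$ variable gives independent gamma variables. So Theorem~\ref{thm:kernel}(ii) describes $\beta^y$ as follows. Drop a Poisson process of rate $r$ on $\beta^0$. Begin with a $\PDIP(\alpha,\theta)$ scaled by a $\Gam(\theta,r)$ variable. Then, for each block that received $j\ge1$ points, append a block of mass $\Gam(j-\alpha,r)$ and a $\PDIP(\alpha,\alpha)$ scaled by a $\Gam(\alpha,r)$ variable. For a block of mass $b$, given that $j\ge1$, the mass of the appended block has Laplace transform
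\[
\sum_{j\ge1}\frac{(br)^j}{j!\,(e^{br}-1)}\Big(\frac r{r+\lambda}\Big)^{j-\alpha}=\Big(\frac{r+\lambda}r\Big)^\alpha\,\frac{e^{br^2/(r+\lambda)}-1}{e^{br}-1}.
\]
For $\theta=0$ and $\theta=\alpha$, these are exactly the kernels that define the type-1 and type-0 evolutions in \cite[Section 1.1]{FPRW}.
\end{remark}

\section{Convergence to equilibrium and reversibility}\label{sec:equil}

From now on $\theta_1+\theta_2>0$. We first compute $\mu_n$. For a permutation $s$ of $\{1,\dots,k\}$, let $a(s)$ be a product of $k-1$ factors, indexed by $i=2,\dots,k$. The $i$th factor is $\theta_1$ if $s(i)$ is smaller than all of $s(1),\dots,s(i-1)$, is $\theta_2$ if it is larger than all of them, and is $\alpha$ otherwise. Put
\begin{equation}\label{eq:omega}
\omega(\sigma):=\sum_sa(s)\prod_{i=1}^k\frac{\sigma_{s(i)}}{\sigma_{s(i)}+\dots+\sigma_{s(k)}} .
\end{equation}

\begin{lemma}\label{lem:mu}
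For $\sigma=(\sigma_1,\dots,\sigma_k)\in\cC_n$,
\begin{equation}\label{eq:mu}
\mu_n(\sigma)=\frac{n!}{\sigma!}\cdot\frac{\prod_j(1-\alpha)_{\sigma_j-1}}{(1+\theta)_{n-1}}\cdot\omega(\sigma).
\end{equation}
Moreover, there is $C_0<\infty$ such that $\mu_n(\sigma)\ge C_0^{-n}$ for all $n$ and all $\sigma\in\cC_n$.
\end{lemma}

\begin{proof}
Label the customers in order of arrival. There are $n!/\sigma!$ labelled seatings with table sizes $\sigma$, and each determines the history of the restaurant. A seating has probability $a(s)\prod_j(1-\alpha)_{\sigma_j-1}/(1+\theta)_{n-1}$, where $s$ lists its tables in order of their smallest labels. For a uniformly chosen seating, $s$ is a size-biased permutation. This proves \eqref{eq:mu}.

By symmetry, suppose $\theta_2>0$. Keeping only the permutations with $s(1)=1$ gives $\omega(\sigma)\ge n^{-1}\min(\alpha,\theta_2)^{k-1}$. We also have $(1-\alpha)_{m-1}/m!\ge(1-\alpha)2^{-m}$ for $m\ge1$, and $n!/(1+\theta)_{n-1}\ge(1+|\theta|)^{-n}$. The lower bound follows.
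\end{proof}

\subsection{Density, rate of convergence and spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
\emph{Step 1: densities.} The Markov property of the restaurant gives $\pi=\sum_{\sigma\in\cC_n}\mu_n(\sigma)Q_\sigma$. So each $Q_\sigma$ has a density $h_\sigma\ge0$ with respect to $\pi$. We choose versions with $\sum_{\sigma\in\cC_n}\mu_n(\sigma)h_\sigma=1$ everywhere. Then $h_\sigma\le C_0^n$ by Lemma~\ref{lem:mu}, and $P_u(\beta,\cdot\,)$ has density
\begin{equation}\label{eq:density}
p_u(\beta,\gamma):=\sum_{n\ge1}d_n(u)\sum_{\sigma\in\cC_n}K_n(\beta,\sigma)h_\sigma(\gamma)\le\sum_{n\ge1}d_n(u)C_0^n .
\end{equation}
As $P_u(\beta,\cdot\,)\to\delta_\beta$ when $u\downarrow0$, the measure $\pi$ has full support in $\cK$.

\emph{Step 2: the death process.} We have $\{D_u\ge n\}=\{S_n>u\}$. Conditioning on $S_{n+1}$ gives
\begin{equation}\label{eq:tail1}
\PR(D_u\ge n)\le e^{-\lambda_nu}\,\EV\,e^{\lambda_nS_{n+1}}=e^{-\lambda_nu}\prod_{j>n}\frac{\lambda_j}{\lambda_j-\lambda_n}.
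\end{equation}
For $n=2$ the product telescopes:
\[
\prod_{j\ge3}\frac{j(j-1+\theta)}{(j-2)(j+1+\theta)}=c_\theta .
\]
Next, $\lambda_j$ is of order $j^2$, and $-\log(1-x)\le2x$ for $0\le x\le\frac12$. So Markov's inequality for $e^{\lambda_nS_n/2}$ gives, for a constant $C_1$,
\begin{equation}\label{eq:tail2}
\PR(D_u\ge n)\le\exp\Big(\sum_{j\ge n}\frac{\lambda_n}{\lambda_j}-\frac{\lambda_nu}2\Big)\le e^{C_1n-\lambda_nu/2}.
\end{equation}
Hence the bound in \eqref{eq:density} is finite for all $u>0$ and at most $e^{C/u}$ for $u\le1$. This proves (i), apart from the lower bound.

\emph{Step 3: part (ii) and stationarity.} Use \eqref{eq:tail2} for those $n$ with $\lambda_n\ge4\lambda_3$, and \eqref{eq:tail1} for the finitely many other $n\ge3$. This gives $\sum_{n\ge3}d_n(u)C_0^n=O(e^{-\lambda_3u})$ for $u\ge1$. By \eqref{eq:tail1} with $n=3$, we also have
\[
d_2(u)=e^{-\lambda_2u}\,\EV\big[e^{\lambda_2S_3};\,S_3\le u\big]=c_\theta e^{-\lambda_2u}+O(e^{-\lambda_3u}).
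\]
Since $K_2(\beta,(2))-\mu_2((2))=\varphi(\beta)$, the density of $T_2(\beta,\cdot\,)$ is $1+\varphi(\beta)\psi$ with $\psi:=h_{(2)}-h_{(1,1)}$. As $\lambda_2=4(1+\theta)$ and $\lambda_3=6(2+\theta)$, the expansion in (ii) follows. We check that $\psi\ne0$ in Step~4.

In particular, $P_u(\beta,\cdot\,)\to\pi$ in total variation, uniformly in $\beta$. Letting $u\to\infty$ in $P_{u+s}=P_uP_s$ shows that $\pi$ is stationary, and no other law can be.

\emph{Step 4: part (iii).} By \eqref{eq:P}, $P_u(\beta,\cdot\,)\ge d_1(u)\pi$. So the separation distance is at most $\PR(D_u\ge2)$, which is bounded by \eqref{eq:tail1}.

For the reverse inequality, start from $\beta=\{(0,1)\}$, so that $T_n(\beta,\cdot\,)=Q_{(n)}$. Let $O_\varepsilon\subset\cK$ be the set of partitions whose blocks are all shorter than $\varepsilon$. It is open and non-empty, so $\pi(O_\varepsilon)>0$. In \eqref{eq:Q}, the Dirichlet law for $\sigma=(n)$ has density $B_1^{n-1}(1+\theta)_{n-1}/(1-\alpha)_{n-1}$ with respect to that for $\sigma=(1)$. Therefore
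\[
\frac{Q_{(n)}(O_\varepsilon)}{\pi(O_\varepsilon)}\le\varepsilon^{n-1}\frac{(1+\theta)_{n-1}}{(1-\alpha)_{n-1}}\longrightarrow0\qquad\text{as }\varepsilon\downarrow0,\text{ for }n\ge2 .
\]
This ratio is also at most $C_0^n$. By dominated convergence, $P_u(\beta,O_\varepsilon)/\pi(O_\varepsilon)\to d_1(u)$, which proves (iii). The case $n=2$ also shows that $Q_{(2)}\ne\pi$, so $\psi\ne0$ in $L^2(\pi)$.

\emph{Step 5: part (iv) and the lower bound in (i).} Since $p_u$ is bounded, $P_u$ is Hilbert--Schmidt. Since $\pi$ has full support, $\cP=\bigoplus_j\cV_j$ embeds in $L^2(\pi)$, and it is dense there. Let $\Pi$ be the Riesz projection of $P_u$ at a non-zero spectral value $z$. It is the identity on $\cV_j$ if $e^{-\lambda_ju}=z$, and it vanishes on every other $\cV_j$. As $\Pi\ne0$ and $\cP$ is dense, $z=e^{-\lambda_ju}$ for some $j$, and the range of $\Pi$ is $\cV_j$. Now (iv) follows from \eqref{eq:eigen}.

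Finally, for every $n\ge2$,
\[
\sup p_u\ge\iint p_u^2\,d\pi\,d\pi=\|P_u\|_{\rm HS}^2\ge2^{n-2}e^{-2\lambda_nu}.
\]
Taking $n=\lfloor\delta/u\rfloor$ for a small fixed $\delta>0$ gives the lower bound in (i).
\end{proof}

\subsection{Reversibility}

Stationarity gives $\pi(\cA f)=0$ for $f\in\cP$. So \eqref{eq:AK} yields $\pi K_n=\mu_n$ by induction. By \eqref{eq:MK} and \eqref{eq:mu},
\begin{equation}\label{eq:moments}
\pi(m_\sigma)=\frac{\prod_j(1-\alpha)_{\sigma_j-1}}{(1+\theta)_{n-1}}\,\omega(\sigma),\qquad\sigma\in\cC_n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
\emph{Sufficiency.} Let $\theta_1=\theta_2=\alpha$. Then $a(s)=\alpha^{k-1}$ for every $s$. So, given $C_m$, all labelled seatings are equally likely; this exchangeability is well known \cite{PW}. Thus, for $n\le m$, the composition $C_n$ is that of a uniformly chosen set of $n$ customers of $C_m$.

The compositions formed by the first $n$ and the first $m$ uniform points dropped on $\gamma\sim\pi$ are related in the same way. The larger one has law $\pi K_m=\mu_m$. So the two pairs have the same law. Letting $m\to\infty$ gives
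\[
\mu_n(\sigma)\,Q_\sigma(d\gamma)=K_n(\gamma,\sigma)\,\pi(d\gamma).
\]
Then \eqref{eq:density} becomes \eqref{eq:symm}, which is symmetric in $\beta$ and $\gamma$.

\emph{Necessity, Step 1: a moment identity.} Suppose that the process is reversible. Let $f=m_{(2)}$ and $g=m_\sigma$, where $\sigma=(\sigma_1,\dots,\sigma_k)\in\cC_n$. On $\cI_{H,1}$, formulas \eqref{eq:product} and \eqref{eq:A} give
\begin{gather*}
\cA f=4(1-\alpha)-4(1+\theta)f,\qquad\Gamma(f,g)=2\sum_j\sigma_jm_{\sigma+e_j},\\
\cA(fg)=f\cA g+g\cA f+4\big(\Gamma(f,g)-2nfg\big).
\end{gather*}
We have $\pi(\cA(fg))=0$, and reversibility gives $\pi(f\cA g)=\pi(g\cA f)$. Therefore
\[
(n+1+\theta)\,\pi(fg)=(1-\alpha)\,\pi(m_\sigma)+\sum_j\sigma_j\,\pi(m_{\sigma+e_j}).
\]
Also $fg=\sum_jm_{\sigma+2e_j}+\sum_{i=0}^km_{\sigma^{(i)}}$, where $\sigma^{(i)}$ is $\sigma$ with a part $2$ inserted in gap $i$. Substituting \eqref{eq:moments} and cancelling the common factor, we get
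\begin{equation}\label{eq:rational}
\begin{split}
\sum_j(\sigma_j-\alpha)(\sigma_j+1-\alpha)\,\omega(\sigma+2e_j)&+(1-\alpha)\sum_{i=0}^k\omega(\sigma^{(i)})-(1-\alpha)(n+\theta)\,\omega(\sigma)\\
&=\sum_j\sigma_j(\sigma_j-\alpha)\,\omega(\sigma+e_j).
\end{split}
\end{equation}

\emph{Step 2: a residue.} Fix $k$ and put $n=\sigma_1+\dots+\sigma_k$. By \eqref{eq:omega}, both sides of \eqref{eq:rational} are rational functions of $\sigma_1,\dots,\sigma_k$. They agree at all positive integer points, so they agree identically.

Every denominator on the left is a product of factors of the form $\sum_{j\in I}\sigma_j$ or $2+\sum_{j\in I}\sigma_j$. None of these vanishes identically on the hyperplane $\{n=-1\}$. Put $\Omega(\tau):=|\tau|\,\omega(\tau)$, whose denominators involve only sums of proper subsets of the parts of $\tau$. The right side of \eqref{eq:rational} is $R(\sigma)/(n+1)$, where
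\[
R(\sigma):=\sum_j\sigma_j(\sigma_j-\alpha)\,\Omega(\sigma+e_j).
\]
Hence the rational function $R$ vanishes identically on $\{n=-1\}$.

\emph{Step 3: two and three parts.} For $k=2$ we have $\Omega(a,b)=a\theta_2+b\theta_1$. So
\[
0=R(1,-2)=\big(2(1-\alpha)+2(2+\alpha)\big)(\theta_2-\theta_1)=6(\theta_2-\theta_1).
\]
Thus $\theta_1=\theta_2=:\vartheta$, and $\vartheta>0$ by assumption. For $k=3$ we then have
\[
\Omega(a,b,c)=a\vartheta\,\frac{b\vartheta+c\alpha}{b+c}+b\vartheta^2+c\vartheta\,\frac{b\vartheta+a\alpha}{a+b}.
\]
When $a+b+c=0$ and $ac\ne0$, this equals $\vartheta(\alpha-\vartheta)b$. So
\[
0=R(2,-1,-2)=-\big(2(2-\alpha)+2(2+\alpha)\big)\vartheta(\alpha-\vartheta)=-8\vartheta(\alpha-\vartheta).
\]
Hence $\vartheta=\alpha$.
\end{proof}

\begin{remark}
The range $\theta_1,\theta_2\ge0$ cannot be enlarged. The non-negative function $m_{(1,2)}$ vanishes at the one-block partition, where $\cA m_{(1,2)}=2\theta_1$. So for $\theta_1<0$ the operator $\cA$ violates the positive maximum principle and generates no Markov process on $\cK$. The function $m_{(2,1)}$ rules out $\theta_2<0$ in the same way.
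\end{remark}

\end{document}
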